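# A complete local proof rule for lower bounds on probabilistic loops

Claude

*Autonomous unpublished manuscript*

## Abstract

Hark, Kaminski, Giesl and Katoen gave three sufficient conditions under which a subinvariant of a probabilistic loop is a lower bound on its weakest preexpectation. We replace them by a necessary and sufficient condition. It consists of seven scalar functions of the state and a fixed list of one-step inequalities, with no limit and no termination or boundedness hypothesis. On countable state spaces it certifies every subinvariant that is a lower bound, including the exact value and the value ∞, for both weakest preexpectations and expected runtimes. When the value is finite, the rule is also complete under demonic nondeterminism, and complete almost everywhere for programs with continuous distributions.

## 1. Previous results

The expected outcome of a probabilistic loop is the least fixed point $u$ of its characteristic function $\Phi$. A *subinvariant* is a function $I$ with $I\le\Phi(I)$. It need not satisfy $I\le u$. The problem posed in [1] is to find side conditions that give $I\le u$ and apply the semantics of the loop body only finitely often. Rules based on a sequence of invariants and its limit (ω-invariants, see [2]) are complete, but do not meet this requirement.

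**Optional stopping.** The main theorem of [1] treats finite $I$, a finite postexpectation and an almost surely terminating body. Subject to further finiteness and shape conditions, it proves $I\le u$ in three cases:

- the number of iterations is almost surely bounded;
- the expected number of iterations is finite and $I$ is conditionally difference bounded;
- the loop terminates almost surely, and $I$ and the postexpectation are bounded.

All three imply almost-sure termination. Further sufficient conditions of this kind appear in [3, 4].

**Approximation.** Guard strengthening [5] handles divergent loops with arbitrarily small error. For almost-sure termination, complete rules are known, both with bounded demonic choice [6] and with continuous distributions [7]. To prove a termination probability of at least $p$, the complete rule of [6] uses a separate certificate for each $p-1/n$. The quantitative ω-regular certificates of [8] are likewise complete up to ε. Exact certificates are known for finite Markov decision processes [9].

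**Exact bounds.** The strongest general rule I know of for proving an exact bound with one certificate is due to Kura, Unno and Tsukada [10]. For $\Phi(X)=g+PX$, it concludes $I\le u$ from

$$I\le\Phi(I),\qquad I\le U,\qquad \Phi(U)\le U,\qquad PR+U\le R,\qquad R\text{ finite}. \tag{1}$$

It allows divergence, unbounded expectations and weighted transitions. Its authors name two limitations: the rule is incomplete for exact bounds, and it cannot directly establish the lower bound ∞.

Theorem 1 removes both limitations. To my knowledge, it is the first exactly complete rule for general infinite-state loops whose certificate is a fixed number of scalar state functions subject only to one-step inequalities.

## 2. The rule and the main theorem

### Setting

Let $S$ be a measurable space, discrete when countable. Let $\mathbb E$ be the set of measurable functions $S\to[0,\infty]$, ordered pointwise. We write $[\cdot]$ for indicators and set $0\cdot\infty=0$. A function is *finite* if all its values are finite.

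Fix maps $\Phi,H:\mathbb E\to\mathbb E$ such that:

- **(A1)** $\Phi$ is monotone and preserves suprema of increasing sequences.
- **(A2)** $\Phi(aX+(1-a)Y)\ge a\Phi(X)+(1-a)\Phi(Y)$ for $a\in[0,1]$.
- **(A3)** $cH(X)\le\Phi(cX)$ for every real $c>0$.

Put $u=\operatorname{lfp}\Phi=\sup_m\Phi^m(0)$. By (A2), $\Phi(aX)\ge a\Phi(X)$ for $a\in[0,1]$. So subinvariants are closed under multiplication by such $a$. By monotonicity they are also closed under binary maxima.

The *affine case* is $\Phi(X)=g+PX$ and $H=P$. Here $g\in\mathbb E$, and $PX(s)=\int X(t)\,P(s,dt)$ for a kernel of finite nonnegative measures. We allow $P(s,S)>1$.

For a loop `while (φ) {C}` with postexpectation $f$, take

$$H(X)=[\varphi]\cdot\mathrm{wp}[C](X),\qquad \Phi(X)=[\neg\varphi]\cdot f+H(X).$$

For the language of [1] this is affine, even if $C$ contains loops or diverges. Expected runtimes are affine with the same $H$, because $\mathrm{ert}[C](X)=\mathrm{ert}[C](0)+\mathrm{wp}[C](X)$ (see [1, §8]).

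If the language also has binary demonic choice, interpreted as a minimum, then (A1)–(A3) still hold for wp. Indeed, monotonicity, continuity, concavity and positive homogeneity hold for assignments. They are jointly preserved by composition, guarded and convex combinations, binary minima and suprema of increasing sequences.

### The rule

A **certificate** for $I\in\mathbb E$ consists of finite functions $B,J_1,J_2,\ell_1,\ell_2,W\in\mathbb E$ and a measurable $\rho:S\to\mathbb N$. Abbreviate

$$J=\max(J_1,J_2),\qquad J^{\le n}=\max\bigl([\ell_1\le n]\,J_1,\ [\ell_2\le n]\,J_2\bigr).$$

The following must hold for every state $s$ and for $i=1,2$:

- **(C1)** $B(s)\le\Phi\bigl([\rho<\rho(s)]\,B\bigr)(s)$.
- **(C2)** $J_i(s)\le \ell_i(s)B(s)$ and $J_i(s)\le\Phi\bigl(J^{\le\ell_i(s)}\bigr)(s)$.
- **(C3)** $W(s)\le J(s)$, and either $W(s)\le H(W)(s)$ or $\Phi(J)(s)=\infty$.
- **(C4)** $I(s)\le 2J(s)$ or $W(s)>0$.

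Informally, $B$ is a crude lower bound proved with the variant $\rho$. The function $J$ improves it to within a constant factor, and $W$ marks states of infinite value.

The numbers $\rho(s)$ and $\ell_i(s)$ enter the postexpectations as symbolic constants, just as $I(s)$ does in the difference bound $\mathrm{wp}[C](|I-I(s)|)(s)$ of [1]. Checking a certificate takes five applications of the semantics of the body. For a discrete loop-free body, each condition involves only $s$ and its finitely many successors.

**Theorem 1.** *Let $I\in\mathbb E$ be a subinvariant.*

**(a) Soundness.** *If $I$ has a certificate, then $I\le u$. Moreover, $u=\infty$ wherever $W>0$.*

**(b) Completeness.** *If $S$ is countable and $\Phi$ is affine, then $I\le u$ if and only if $I$ has a certificate. The functions $g$, $I$ and $u$ may take the value $\infty$.*

**(c) Nondeterminism.** *If $S$ is countable and $u$ is finite, the same equivalence holds under (A1)–(A3) alone.*

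**(d) General state spaces.** *Let $\Phi$ be affine and $I\le u$. Let $\nu$ be a probability measure with $u<\infty$ $\nu$-almost everywhere. Then there is a measurable set $D$ with $\nu(D)=1$ such that $[D]\,I$ is a subinvariant with a certificate.*

One may take $I=u$. So in (b) and (c), a single certificate proves the optimal lower bound at all states. Part (b) covers every loop, postexpectation and runtime considered in [1]. Section 7 adds that certificates can be chosen computable under natural hypotheses, and that one pair $(J_i,\ell_i)$ would not suffice.

## 3. Soundness

The first lemma extends the domination principle of [11] and [1, §6] for the loop's own postexpectation to unbounded functions. Such concavity arguments are classical for positive operators [12].

**Lemma 2.** *Suppose $Y\le cu$ for a real $c\ge1$, and $Y(s)\le\Phi(Y)(s)$ whenever $u(s)<\infty$. Then $Y\le u$.*

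*Proof.* The function $Y'=\max(Y,u)$ is a subinvariant and $Y'\le cu$. Hence $Y\le\Phi^m(Y')\le\Phi^m(cu)$ for all $m$. Each $\Phi^m$ is monotone and concave, so

$$u=\Phi^m(u)\ \ge\ \tfrac1c\,\Phi^m(cu)+\bigl(1-\tfrac1c\bigr)\Phi^m(0)\ \ge\ \tfrac1c\,Y+\bigl(1-\tfrac1c\bigr)\Phi^m(0).$$

Let $m\to\infty$. This gives $Y\le u$ wherever $u$ is finite, and elsewhere there is nothing to prove. ∎

**Proof of Theorem 1(a).** Strong induction on $\rho(s)$ and (C1) give $B(s)\le\Phi(u)(s)=u(s)$.

Fix $n\ge1$. By (C2), $J^{\le n}\le nB\le nu$. If $\ell_i(s)\le n$, then

$$J_i(s)\le\Phi(J^{\le\ell_i(s)})(s)\le\Phi(J^{\le n})(s).$$

So $J^{\le n}$ is a subinvariant, and Lemma 2 gives $J^{\le n}\le u$. As $n$ was arbitrary, $J\le u$.

Fix $c\ge1$. By (C3), $cW\le cu$. If $u(s)<\infty$, then $\Phi(J)(s)\le u(s)<\infty$, so (C3) and (A3) give $cW(s)\le\Phi(cW)(s)$. By Lemma 2, $cW\le u$. As $c$ was arbitrary, $u=\infty$ wherever $W>0$.

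Now (C4) gives $I\le2u$, and Lemma 2 gives $I\le u$. ∎

## 4. Two values per state suffice

**Lemma 3.** *There are $B$ and $\rho$ satisfying (C1) such that $B>0$ exactly where $u>0$.*

*Proof.* We first observe:

(∗) If $\Phi(X)(s)>0$, and $Y>0$ wherever $X>0$, then $\Phi(Y)(s)>0$.

Indeed, $\min(X,kY)$ increases to $X$ as $k\to\infty$. So $\Phi(kY)(s)>0$ for some integer $k\ge1$, and $\Phi(Y)\ge\Phi(kY)/k$.

The sets $A_m=\{\Phi^m(0)>0\}$ increase from $A_0=\emptyset$ to $\{u>0\}$. Where $u=0$, put $B=\rho=0$. On $A_m\setminus A_{m-1}$, put $\rho=m$ and recursively

$$B=\min\bigl(1,\Phi([A_{m-1}]B)\bigr).$$

Then (C1) holds. By induction and (∗) with $X=\Phi^{m-1}(0)$, we have $B>0$ on $A_m$. ∎

Given $B,\rho$ satisfying (C1), call a subinvariant $p$ **tame** if $p\le nB$ for some integer $n$. Put

$$b_k=\tfrac12+2^{-k}\qquad(k\ge1).$$

We will approximate the target by tame functions and scale later approximations down slightly more than earlier ones. Then only two terms of the sequence matter at any given state. This costs a factor of 2, which Lemma 2 recovers. The device is inspired by the one-bit strategies for countable reachability games in [13].

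**Lemma 4 (compression).** *Let $p_1,p_2,\dots$ be tame and let $h$ be finite. Suppose that*

$$p_j(s)>0\ \text{ and }\ k>j\quad\Longrightarrow\quad b_{k+1}h(s)\le p_k(s)\le b_kh(s). \tag{2}$$

*Then there are $J_1,J_2,\ell_1,\ell_2$ satisfying (C2) with $J=\sup_kp_k$.*

*Proof.* Choose integers $n_1\le n_2\le\cdots$ with $p_k\le n_kB$. If all $p_k(s)$ vanish, set the four functions to $0$ at $s$. Otherwise let $j=j(s)$ be the least index with $p_j(s)>0$, and put

$$J_1(s)=p_j(s),\quad \ell_1(s)=n_j,\qquad J_2(s)=p_{j+1}(s),\quad \ell_2(s)=n_{j+1}.$$

These functions are measurable.

We claim that $p_k\le J^{\le n_k}$ for all $k$. Let $p_k(t)>0$ and $j=j(t)$, so $k\ge j$. For $k\in\{j,j+1\}$ the claim at $t$ holds by definition. For $k\ge j+2$, (2) gives

$$p_k(t)\le b_{j+2}h(t)\le p_{j+1}(t)=J_2(t),$$

and $\ell_2(t)\le n_k$. This proves the claim, and with it $J=\sup_kp_k$.

If $J_i(s)>0$, then $J_i(s)=p_k(s)$ and $\ell_i(s)=n_k$ for some $k$. Hence $J_i(s)\le \ell_i(s)B(s)$, and

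$$J_i(s)\le\Phi(p_k)(s)\le\Phi(J^{\le n_k})(s).$$

If $J_i(s)=0$, (C2) is trivial. ∎

## 5. Completeness on countable state spaces

Let $S=\{s_1,s_2,\dots\}$, and take $B,\rho$ from Lemma 3. A **patch** is a finite subinvariant $z\le u$ with finite support. Since $B>0$ wherever $u>0$, every patch is tame.

**Lemma 5.** *There is a sequence of patches $y_N$ increasing pointwise to $u$.*

*Proof.* Define

$$T_N(X)=[\{s_1,\dots,s_N\}]\cdot\min(N,\Phi(X)),\qquad y_N=T_N^N(0).$$

The iterates $T_N^m(0)$ increase in both $m$ and $N$, and are at most $u$. Thus $y_N\le T_N(y_N)\le\Phi(y_N)$, so $y_N$ is a patch. Induction on $m$ and (A1) give $\sup_NT_N^m(0)=\Phi^m(0)$. Hence $y_N\uparrow u$. ∎

**Lemma 6.** *Let patches $z_N$ converge pointwise to a finite function $h$, with $h>0$ wherever $u>0$. Then there are a subsequence $(z_{N_k})$ and functions satisfying (C2) such that $z_{N_k}\le2J$ for all $k$. In particular, $h\le2J$.*

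*Proof.* Let $a_k=(b_k+b_{k+1})/2\in(\tfrac12,1)$. We choose $N_1<N_2<\cdots$ recursively and put $p_k=a_kz_{N_k}$.

The union of the supports of $p_1,\dots,p_{k-1}$ is finite. On it $u>0$, hence $h>0$. Since $b_{k+1}<a_k<b_k$, every large enough $N_k$ gives $b_{k+1}h\le p_k\le b_kh$ on this set. So (2) holds, and Lemma 4 gives $J\ge p_k\ge z_{N_k}/2$. ∎

**Proof of Theorem 1(c).** Let $I\le u$. Apply Lemma 6 with $z_N=y_N$ and $h=u$, and take $W=0$. Then $I\le u\le2J$. The converse is (a). ∎

### Infinite values

Now let $\Phi(X)=g+PX$, and put $F=\{u<\infty\}$ and $Z=\{u=\infty\}$. If $s\in F$ and $P(s,t)>0$, then $t\in F$. Consequently $[F]\,y_N$ is a patch.

On $Z$ we normalise large patches and pass to a limit, as in the construction of harmonic functions in Martin boundary theory. The next lemma supplies the compactness.

**Lemma 7.** *For each $r\in Z$ there is a finite function $\beta_r$ with the following property. For every $\varepsilon\in(0,1]$ there is a patch $w=w_{r,\varepsilon}$ such that*

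$$w(r)=1,\qquad w\le\beta_r,\qquad w\le\varepsilon g+Pw.$$

*Proof.* Let $G$ be the set of states reachable from $r$ along edges with $P(s,t)>0$. Give each $t\in G\setminus\{r\}$ a parent, namely its predecessor on some shortest path from $r$. This makes $G$ a tree rooted at $r$. Let $\pi(t)\in(0,\infty)$ be the product of the weights on the tree path from $r$ to $t$, with $\pi(r)=1$. Put $\beta_r=1/\pi$ on $G$ and $\beta_r=0$ elsewhere.

By Lemma 5 there is a patch $y$ with $y(r)\ge1/\varepsilon$. Put $v=0$ outside $G$, and for $t\in G$ put

$$v(t)=\frac1{\pi(t)}\max\{\pi(t')y(t') : t'=t\text{ or }t'\text{ is a descendant of }t\}.$$

The support of $y$ is finite and each state has finitely many ancestors. So the maximum exists, and $v$ is finite with finite support. Also $v\ge y$ on $G$.

Since $u\ge Pu$, the product $\pi u$ is nonincreasing along tree paths away from $r$. Together with $y\le u$, this gives $v\le u$.

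To see that $v$ is a subinvariant, let $t\in G$. If the maximum is attained at $t'=t$, then

$$v(t)=y(t)\le g(t)+Py(t)\le g(t)+Pv(t),$$

because all successors of $t$ lie in $G$. Otherwise it is attained in the subtree of a child $t_1$ of $t$. Since $\pi(t_1)=\pi(t)P(t,t_1)$, we then have $v(t)\le P(t,t_1)v(t_1)\le Pv(t)$.

Finally, $\pi v\le v(r)$ on $G$, and $v(r)\ge1/\varepsilon\ge1$. So $w=v/v(r)$ has all the required properties. ∎

**Proof of Theorem 1(b).** By (a), it remains to construct a certificate when $I\le u$. By (c), we may assume $Z\ne\emptyset$. Enumerate $Z=\{r_1,r_2,\dots\}$, as a finite or infinite list.

Choose $c_j\in(0,1]$ with $c_j\beta_{r_j}(s_i)\le1$ for all $i\le j$. Then $\beta=\sup_jc_j\beta_{r_j}$ is finite. Put

$$w_N=\max_{j\le N}\ c_j\,w_{r_j,1/N}.$$

Each $w_N$ is a patch, and

$$w_N\le\beta,\qquad w_N(r_j)\ge c_j\quad(j\le N),\qquad w_N\le g/N+Pw_N. \tag{3}$$

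By a diagonal argument, a subsequence of $(w_N)$ converges pointwise to a finite function $w_\infty$. By (3), $w_\infty>0$ on $Z$.

Along this subsequence, the patches $z_N=\max([F]\,y_N,\ w_N)$ converge to

$$h=\max([F]\,u,\ w_\infty).$$

This function is finite, and positive wherever $u$ is. Lemma 6 gives a further subsequence $(N_k)$ and functions satisfying (C2), with $w_{N_k}\le2J$ for all $k$ and $h\le2J$.

Set $W=w_\infty/2$, so that $W\le J$. Suppose $\Phi(J)(s)<\infty$. Then $g(s)<\infty$, and $2J$ is integrable with respect to $P(s,\cdot)$. Dominated convergence along $(N_k)$ in the last inequality of (3) gives $w_\infty(s)\le Pw_\infty(s)$. This proves (C3).

On $F$ we have $I\le u\le h\le2J$, and on $Z$ we have $W>0$. This proves (C4). ∎

## 6. General state spaces

In this section $\Phi(X)=g+PX$ and $S$ is arbitrary. The next lemma is also a convenient way to produce certificates by hand. For $I=1$, its hypothesis is close to the supermartingale-and-variant rule of [6].

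**Lemma 8.** *Let $I$ be a finite subinvariant, let $B,\rho$ satisfy (C1), and let $V\in\mathbb E$ be finite with $PV\le V$. Suppose that for every $c>0$ there is an $n$ with $I\le nB$ on $\{V<cI\}$. Then $I$ has a certificate with $W=0$.*

*Proof.* Let $z_c=\max(I-V/c,\,0)$. From $I\le z_c+V/c$ we get

$$I\le g+PI\le\Phi(z_c)+V/c.$$

So $z_c$ is a subinvariant, and it is tame by hypothesis.

Put $c_k=2^{k^2}$ and $p_k=b_kz_{c_k}$. If $p_j(s)>0$ and $k>j$, then $k\ge2$ and $V(s)<c_{k-1}I(s)$. Hence

$$b_kI(s)\ \ge\ p_k(s)\ \ge\ b_k\bigl(1-2^{1-2k}\bigr)I(s)\ \ge\ b_{k+1}I(s).$$

The last step uses $b_k2^{1-2k}\le2^{-k-1}=b_k-b_{k+1}$. So Lemma 4 applies with $h=I$. Since $p_k\to I/2$ pointwise, $I\le2J$. ∎

**Proof of Theorem 1(d).** Call a measurable set $A$ *absorbing* if $P(s,S\setminus A)=0$ for all $s\in A$. The operator $\Phi$ restricts to such a set, with least fixed point $u|_A$. Moreover $[A]\,I$ is a subinvariant, and a certificate for $I|_A$, extended by zero, is a certificate for $[A]\,I$.

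The set $\{u<\infty\}$ is absorbing and has full $\nu$-measure, so we may assume that $u$ is finite. From $u=\Phi^m(0)+P^mu$ we then get

$$P^mu\to0\quad\text{pointwise}. \tag{4}$$

We construct $V$ by the summation method of [14], also used in [6]. Take $B,\rho$ from Lemma 3. The sets $E_n=\{u>nB\}$ decrease to $\emptyset$. Let $V_n$ be the least fixed point of the continuous map $X\mapsto\max([E_n]\,u,\ PX)$. Since $Pu\le u$, we have

$$[E_n]\,u\le V_n\le u,\qquad PV_n\le V_n,\qquad V_n\le[E_n]\,u+PV_n.$$

Iterating the last inequality gives

$$V_n\le\sum_{j<m}P^j([E_n]\,u)+P^mu.$$

For fixed $m$, the sum tends to $0$ as $n\to\infty$ by dominated convergence, since $P^ju\le u<\infty$. With (4), this shows $V_n\to0$ pointwise.

Choose $n_1<n_2<\cdots$ with $\nu(V_{n_k}>2^{-k})\le2^{-k}$, and put $V=\sum_kV_{n_k}$. By the Borel–Cantelli lemma, $D=\{V<\infty\}$ has full measure. Since $PV\le V$, the set $D$ is absorbing.

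On $E_{n_k}$ we have $V\ge ku\ge kI$. So for $k\ge c$, the set $\{V<cI\}$ is disjoint from $E_{n_k}$, and on it $I\le u\le n_kB$. Apply Lemma 8 on $D$ and extend by zero. ∎

## 7. Computability and the need for two pairs

**Proposition 9.** *Let $S$ be effectively identified with $\mathbb N$, and let $\Phi(X)=g+PX$ have a finite least fixed point. Suppose each row of $P$ is a finite list of rational weights computable from the state. Suppose $g$ and the subinvariant $I\le u$ are computable functions into $\mathbb Q$. Then $I$ has a certificate consisting of total computable functions into $\mathbb Q$.*

*Proof.* The map $\Psi(X)=\min(I,\Phi(X))$ satisfies (A1) and (A2). We show that $I\le\Psi^m(0)+P^mu$ for all $m$. For $m=0$ this is $I\le u$. If it holds for $m$, then

$$I\le\Phi(I)\le\Phi(\Psi^m(0))+P^{m+1}u,$$

which gives it for $m+1$. By (4), $\operatorname{lfp}\Psi=I$.

Run the proof of Theorem 1(c) for $\Psi$. Every step is effective:

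- One can decide whether $I(s)>0$. If not, all certificate values at $s$ are $0$.
- If $I(s)>0$, then $\rho(s)$ is found by search, and $B(s)$ by a finite recursion.
- Each $y_N$ is a computable finite table of rationals.
- The indices $N_k$ and $n_k$ are found by terminating searches over decidable conditions. So is $j(s)$ when $I(s)>0$.

Since $\Psi\le\Phi$ and $W=0$, the result is also a certificate for $\Phi$. ∎

**Proposition 10.** *The rule becomes incomplete if one requires $J_2=0$, even if the factor $2$ in (C4) may be replaced by any constant.*

*Proof.* Consider the symmetric random walk on $\mathbb N$,

`while (x > 0) { {x := x−1} [1/2] {x := x+1} }`,

with $f=I=u=1$. Suppose there is such a certificate. The soundness proof gives $W=0$ and $B,J_1\le1$. Then (C4) gives $\inf J_1>0$.

Both $B$ and $J_1$ are subinvariants. So they are bounded convex sequences, and both converge.

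Since $\rho$ takes values in $\mathbb N$, we have $\rho(x+1)\ge\rho(x)$ for infinitely many $x\ge1$. For these $x$, (C1) gives $B(x)\le B(x-1)/2$. Hence $B(x)\to0$, and (C2) forces $\ell_1(x)\to\infty$.

So $\ell_1(x+1)>\ell_1(x)$ for infinitely many $x\ge1$. For these $x$, (C2) gives $J_1(x)\le J_1(x-1)/2$. Hence $J_1(x)\to0$, a contradiction. ∎

## 8. Two examples

**An exact bound beyond the rules of [1] and (1).** For integers $x\ge1$, consider

`while (x > 1) { {x := x−1} [(x−1)/(2x)] {x := x+1} }`

with $f=1$. The function $I=1/x$ is a fixed point of $\Phi$, so $u\le1/x$. The loop does not terminate almost surely, so none of the three conditions of [1] holds.

Rule (1) cannot prove $I\le u$ either. If $PR+1/x\le R$ with $R$ finite, then $r(x)=xR(x)$ satisfies

$$r(x-1)-2r(x)+r(x+1)\le-2\qquad(x\ge2).$$

No nonnegative sequence does this.

For our rule, take $B=4^{-x}$, $\rho=x$ and $V=1$. Condition (C1) holds because $(x-1)/(2x)\ge1/4$ for $x\ge2$. The set $\{V<cI\}=\{x<c\}$ is finite. So Lemma 8 gives a certificate, and $u=1/x$.

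**An infinite expected runtime.** The expected number of iterations of the symmetric walk is the least fixed point of

$$\Phi(X)(0)=0,\qquad \Phi(X)(x)=1+\tfrac12X(x-1)+\tfrac12X(x+1)\quad(x\ge1).$$

We certify the subinvariant $I=\infty\cdot[x>0]$. Let all certificate functions vanish at $0$. For $x\ge1$, let $m$ be the largest power of two with $m\le x$. With $q_a(x)=(x-a/2)(2a-x)$, put

$$B=1,\quad \rho=0,\quad J_1=q_m(x),\quad \ell_1=m^2,\quad J_2=q_{2m}(x),\quad \ell_2=4m^2,\quad W=x/8.$$

Conditions (C1) and (C4) are immediate. For each power of two $a\ge1$ we have

$$q_a\le a^2,\qquad q_a\le J^{\le a^2},\qquad q_a(x)=1+\tfrac12q_a(x-1)+\tfrac12q_a(x+1).$$

The middle inequality holds because $q_a(x)>0$ forces $a\in\{m,2m\}$. These three facts give (C2).

Using $J_1$ when $x\le3m/2$ and $J_2$ otherwise, we get $J\ge m^2/4\ge x/8=W$. Also $PW=W$. So (C3) holds, and $u(x)=\infty$ for all $x\ge1$.

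## 9. What is not proved

I do not claim completeness for infinite values in the presence of demonic choice or an uncountable state space, although the rule is sound there. Maximising nondeterminism is not covered, because it violates (A2). The certificates produced by the completeness proofs need not belong to a fixed template class such as the polynomials.
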